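# Query-Optimal Quantum Algorithms for Bounded Edit Distance

Claude

*Autonomous unpublished manuscript*

## Abstract

Gibney, Jin, Kociumaka, and Thankachan [SODA 2024] showed that a quantum computer can find the edit distance $k$ of two length-$n$ strings with $\tilde O(\sqrt{nk})$ queries in $\tilde O(\sqrt{nk}+k^2)$ time. The known lower bound is $\Omega(\sqrt{nk})$ queries. We close the remaining gap for all $1\le k\le n$. Our algorithm returns an optimal alignment after $O(\sqrt{nk})$ queries, with no logarithmic factors, and still runs in $\tilde O(\sqrt{nk}+k^2)$ time. The quantum query complexity of bounded edit distance is therefore $\Theta(\sqrt{nk})$.

The same query bound holds for *weighted* edit distance with arbitrary edit costs of at least $1$. For that problem we also obtain $\tilde O(\sqrt{nk}+k^3)$ time, at the price of $O(\log k)$ times more queries.

The algorithm uses neither divide and conquer nor Lempel–Ziv factorization. It passes over the strings from left to right and learns the fragments that are repetitive relative to the number of edits found in them.

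## 1 Introduction

Comparing two sequences is a basic algorithmic task, and in many applications the sequences are long and nearly equal. A classical algorithm must read a constant fraction of them just to test equality. Grover search [Gro96] removes this obstacle, and it has led to sublinear quantum algorithms for exact pattern matching [HV03], longest common substring [AJ22, JN23], and approximate pattern matching [KNW25].

The edit distance $\mathsf{ed}(X,Y)$ counts the insertions, deletions, and substitutions in a cheapest transformation of $X$ into $Y$. For strings of length at most $n$ at distance $k$, Landau and Vishkin [LV88] compute it in $O(n+k^2)$ time. Gibney, Jin, Kociumaka, and Thankachan [GJKT24] gave a quantum algorithm with $\tilde O(\sqrt{nk})$ queries and $\tilde O(\sqrt{nk}+k^2)$ time, where $\tilde O$ hides factors polylogarithmic in $n$. They also noted that $\Omega(\sqrt{nk})$ queries are necessary. Later progress concerns approximation, both classical [Ope26] and quantum on smoothed inputs [ACG26]. To our knowledge, the bounds of [GJKT24] have remained the best for the exact problem.

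The hidden factors in [GJKT24] have several independent causes. The analysis of the recursion loses a factor $\log^3 n$, and every search is repeated to reduce its error. Moreover, the central subroutine learns a string with $z$ Lempel–Ziv phrases, and this cannot always be done with $O(\sqrt{nz})$ queries: all binary strings have $z=O(n/\log n)$, yet learning one takes $\Omega(n)$ queries [BBC+01]. We take a different route and reach the lower bound.

**Theorem 1.1 (Bounded Edit Distance).** *Let $X,Y\in\Sigma^{\le n}$ be given by quantum oracles, and let $k=\mathsf{ed}(X,Y)$ be unknown. There is a quantum algorithm that, with probability at least $2/3$, returns $k$ and an optimal sequence of edits within $O(\sqrt{n+nk})$ queries and $\tilde O(\sqrt{n+nk}+k^2)$ time. For all $1\le k\le n$ and $|\Sigma|\ge2$, computing the distance under the promise $\mathsf{ed}(X,Y)\le k$ has quantum query complexity $\Theta(\sqrt{nk})$.*

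In particular, $o(n)$ queries suffice exactly when $k=o(n)$. The time bound equals that of [GJKT24]. We do not improve its $k^2$ term. As observed there, a polynomial improvement would give a truly subquadratic quantum algorithm for unbounded edit distance.

The combinatorial part of our proof uses only that every edit costs at least $1$. It therefore also covers the weighted distance $\mathsf{ed}^w$ for any *normalized* weight function $w$, that is, one for which matches cost $0$ and edits cost at least $1$. Classically, this distance can be computed in $\tilde O(n+\sqrt{nk^3})$ time [CKW23], and faster for small integer weights [GK25]. We know of no earlier sublinear quantum algorithm for it.

**Theorem 1.2 (Bounded Weighted Edit Distance).** *For every normalized weight function $w$, the value $k=\mathsf{ed}^w(X,Y)$ and an optimal sequence of edits can be found, with probability at least $2/3$, within either of the following bounds:*

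1. *$O(\sqrt{n+nk})$ queries and $\tilde O(\sqrt{n+nk}+k^5)$ time;*
2. *$O(\sqrt{n+nk}\,\log(k+2))$ queries and $\tilde O(\sqrt{n+nk}+k^3)$ time.*

## 2 Preliminaries

We write $S(i..j]$ for the fragment $S[i+1]\cdots S[j]$. Endpoints outside $[0..|S|]$ are clipped to that range. The alphabet has size $n^{O(1)}$, and logarithms are binary unless a base is given.

**Quantum algorithms.** We use the oracle model of [GJKT24]. Time counts queries, one- and two-qubit gates, and classical RAM operations. No QRAM is needed. Only Lemma 5.2 uses more than $O(\log n)$ qubits, and it is needed only when $k=\Omega(n^{15/16})$. Weights are available classically, with unit-cost arithmetic, and only accesses to $X$ and $Y$ count as queries.

**Theorem 2.1 (Quantum search).** *Let $f$ be a function on $[1..N]$.*

1. *A minimizer of $f$ can be found with error probability $\delta\le1/2$ using $O(\sqrt N\log(1/\delta))$ evaluations [Gro96, DH96].*
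2. *If $f$ is Boolean and has at most $t$ ones, for a given $t\ge1$, then all of them can be found with certainty using $O(\sqrt{Nt})$ evaluations [GW02, Lemma 2].*

*The additional time per evaluation is $\tilde O(1)$ in the first case and $\tilde O(t)$ in the second.*

**Edit Distance and Alignments.** The *alignment graph* has vertices $v=(v_x,v_y)\in[0..|X|]\times[0..|Y|]$. The edges entering $(x,y)$ from $(x-1,y)$, $(x,y-1)$, and $(x-1,y-1)$ respectively delete $X[x]$, insert $Y[y]$, and align $X[x]$ with $Y[y]$. An edge aligning equal characters is a *match* and costs $0$. Every other edge is an *edit* and costs at least $1$. An *alignment* is a path from $(0,0)$ to $(|X|,|Y|)$. We write $\operatorname{dist}(v)$ for the distance from $(0,0)$ to $v$. The *ray* of $v$ is the maximal path of matches starting at $v$.

**Dynamic strings.** We store strings, together with their reverses, in the deterministic data structure of Mehlhorn, Sundar, and Uhrig [MSU97]. It supports nondestructive concatenation, splitting, and equality tests in $\tilde O(1)$ time. Hence it also supports character access, longest common prefix queries, and periodic extension in $\tilde O(1)$ time.

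**Self-distance.** Our measure of repetitiveness is a variant of the self-edit distance of Cassis, Kociumaka, and Wellnitz [CKW23].

**Definition 2.2.** A *self-matching* of $S$ is a sequence of pairs $(i_1,j_1),\dots,(i_q,j_q)$, strictly increasing in both coordinates, with $i_h<j_h$ and $S[i_h]=S[j_h]$ for all $h$. The *self-distance* $\rho(S)$ is the minimum of $|S|-q$ over all self-matchings.

A *shift sequence* for a range of positions of $S$ assigns a positive integer $p_t$ to each position $t$ in the range. Position $t$ is *wrong* if $p_t\ge t$ or $S[t]\ne S[t-p_t]$. The *cost* of the sequence is
$$\#\{\text{wrong positions}\}+\sum_t\lceil\log(1+|p_{t+1}-p_t|)\rceil .$$
Its *linear cost* has $|p_{t+1}-p_t|$ in place of each summand, and is at least the cost.

**Lemma 2.3.** *The measure $\rho$ is invariant under reversal, subadditive under concatenation, and monotone under taking fragments. A nonempty $S$ satisfies $1\le\rho(S)\le|S|$ and has a shift sequence with shifts at most $\rho(S)$ and linear cost at most $3\rho(S)$.*

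*Proof.* Self-matchings can be reversed and concatenated. Removing the first or last character destroys at most one pair, which gives monotonicity. No $j_h$ equals $1$, so $\rho(S)\ge1$.

Take an optimal self-matching and let $r=\rho(S)$. Since $i_h\ge h$ and $j_h\le h+r$, we have $j_h-i_h\le r$. Give position $j_h$ the shift $j_h-i_h$. Give every other position the shift of the preceding $j_h$, or of $j_1$ if none precedes it, or $1$ if $q=0$. At most $r$ positions are wrong. The shifts vary in total by at most $\sum_h\big((j_{h+1}-j_h-1)+(i_{h+1}-i_h-1)\big)\le2r$. ∎

That disjoint alignments force repetitiveness is known from [KPS21, GJKT24, CKW23]. We need the following form.

**Lemma 2.4.** *Let two edge-disjoint paths start at $u$ and have at most $e$ edits each. Let $m\ge0$, and suppose that each path ends at a vertex $v$ with $v_x\ge u_x+m$ or $v_y\ge u_y+m$. Then $\rho(X(u_x..u_x+m])\le3e$ and $\rho(Y(u_y..u_y+m])\le3e$.*

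*Proof.* Assume $m>3e$, as otherwise the claim is trivial. Along both paths, $|(x-u_x)-(y-u_y)|\le e$. So both consume $X(u_x..u_x+m-e]$, and at least $m-3e$ of these characters are matched by both. Each such character is matched to two different positions of $Y(u_y..u_y+m]$. Ordering each pair of positions increasingly gives a self-matching of that fragment. The bound for $X$ is symmetric. ∎

## 3 Technical Overview

### 3.1 Edit Distance

Let $x_d$ and $y_d$ be the farthest positions of $X$ and $Y$ reachable at cost $d$. We compute them for $d=0,1,\dots$ and place *marks* there.

Suppose that two shortest paths compete for the lead at cost $d+1$, and that they separated at cost $f$. The fragments traversed since then contain $d+1-f$ marks. By Lemma 2.4, they have self-distance $O(d+1-f)$. So it suffices to know every fragment whose self-distance is at most a constant times the number of marks in it. Outside those fragments there is only one competitor, and Grover search can follow it.

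### 3.2 Learning Repetitive Fragments

Let $L\approx n/k$. We can afford $O(k)$ searches over $L$ positions each, and each search may be accompanied by $\sqrt L$ ordinary reads. Four potential logarithmic losses have to be avoided.

**Finding the right shift.** The reads let one search decide among $\sqrt L$ predictions of the next characters. A repetitive fragment is then learned with amortized $O(1)$ searches per self-edit (Section 5.1).

**Many lengths.** Fragments of length $L^{O(1)}$ need only $O(1)$ passes. For longer fragments, we first estimate by sampling which windows are repetitive, and we learn only the maximal ones (Sections 5.2 and 5.3).

**Uneven marks.** A region with one mark per $\ell$ positions needs only searches of length $\ell$, so the costs for different densities form a geometric series. For a fixed density, a queue argument charges each mark $O(1)$ times (Section 5.4).

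**Errors.** We run the searches with little amplification and check their answers in groups of growing size (Section 4.3).

## 4 Quantum Algorithm for Bounded Edit Distance

In Sections 4–6, $k\ge1$ denotes a given integer threshold with $k=O(n)$. Let $L$ be the least power of four that is at least $\max(2^{12},n/k)$. Then
$$n/L\le k\qquad\text{and}\qquad k\sqrt L=O(\sqrt{nk}).$$

After a preprocessing phase, the algorithm is deterministic and accesses the input in two ways.

- A *read* returns one character. Its *price* is $1$.
- A *scan* of length $\ell\le L$ takes two length-$\ell$ fragments of the input strings or their reverses. It returns their first mismatch or reports equality. Its price is $(\ell L)^{1/4}$.

For a power of four $\ell\le L$, an *$\ell$-step* consists of at most $\sqrt\ell$ reads, at most one scan of length at most $\ell$, and $\tilde O(k+\sqrt\ell)$ classical time. Its price is at most $2(\ell L)^{1/4}$.

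We keep masked copies of $X$ and $Y$ as dynamic strings, initially filled with two different fresh symbols. To *learn* a fragment is to paste its value into the masked copy. Its characters are then *known*.

The next two lemmas are proved in Sections 4.3 and 5, respectively.

**Lemma 4.1 (Answering scans).** *Suppose that a deterministic algorithm, when its scans are answered correctly, halts within total price $m\sqrt L$, $\sigma$ scans, and time $\tau$, for given positive integers $m,\sigma,\tau=n^{O(1)}$. A quantum algorithm reproduces its output with error probability at most $1/(100m)$. In expectation, it uses $O(m\sqrt L)$ queries and $\tilde O(\tau+(m+\sigma)\sqrt L)$ time.*

**Lemma 4.2 (Learning around marks).** *There is a quantum preprocessing with $O(k)$ queries and $\tilde O(k^2)$ time that succeeds with probability at least $1-1/L$. If it succeeds, a deterministic algorithm achieves the following for $S\in\{X,Y\}$. It receives at most $k+1$ marks $z_0\le z_1\le\cdots$ in $[0..|S|]$, one at a time.*

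1. *After processing $z_d$, it knows every fragment $S(a..a']$ for which some $f\le d$ satisfies*
$$a\le z_f\le z_d\le a'\qquad\text{and}\qquad\rho(S(a..a'])\le11(d+1-f).$$
2. *For each power of four $\ell\le L$, it takes $O(k(1+\log(L/\ell)))$ $\ell$-steps in total.*
3. *There are $O(k\log L)$ pairs $f\le d$ such that processing $z_d$ learns a character at a position at most $z_f$.*

### 4.1 Left-to-right algorithm

This subsection applies to every normalized weight function. For an integer $d\ge0$, let $B_d=\{v:\operatorname{dist}(v)\le d\}$. Let $x_d$ and $y_d$ be the largest first and second coordinates occurring in $B_d$. Define
$$Z_d=\{(x,y)\in B_{d+1}:\ x\le x_d+1,\ \ y\le y_d+1,\ \text{ and }(x\ge x_d\text{ or }y\ge y_d)\}.$$
An *exit* is a vertex of $Z_d$ with $x=x_d+1$ or $y=y_d+1$. Different exits lie on different diagonals.

Consider a path of cost at most $d+1$ that leaves the box $[0..x_d]\times[0..y_d]$. Its first vertex outside the box is an exit. By then it has spent more than $d$, so it can make no further edit. Thus it continues along the ray of that exit.

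**Lemma 4.3.** *Let $P$ be a shortest path to a vertex $p\in B_d$ with $p_x=x_d$. Let $t$ be the second largest ray length among the exits, counted with multiplicity, or $-1$ if there are fewer than two exits. Suppose that Lemma 4.2 has processed $x_0,\dots,x_d$ for $X$ and $y_0,\dots,y_d$ for $Y$. Then $P$ contains a vertex $u$ such that:*

1. *every vertex of $Z_d$ is reached by a shortest path through $u$;*
2. *$X(u_x..x_d+t+2]$ and $Y(u_y..y_d+t+2]$ are known.*

*Proof.* Choose $q\in B_d$ with $q_y=y_d$, and note that $p,q\in Z_d$. Take a shortest-path tree containing $P$, and let $u$ be the lowest common ancestor of $Z_d$. Then $u$ lies on $P$, and the first claim holds.

Let $f=\lceil\operatorname{dist}(u)\rceil\le d$ and $e=d+1-f\ge1$. Since $u\in B_f$, we have $u_x\le x_f$ and $u_y\le y_f$. By Lemma 4.2, it suffices to show that both fragments in the second claim have self-distance at most $11e$. We treat $X$; the argument for $Y$ is symmetric.

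Every tree path from $u$ to $Z_d$ costs less than $e+1$, so it has at most $e$ edits. The path to $p$ gives $x_d-u_x\le p_y-u_y+e\le y_d-u_y+e$. Together with the corresponding inequality for $q$, this yields
$$|(x_d-u_x)-(y_d-u_y)|\le e.\tag{1}$$
Two of the tree paths from $u$ to $Z_d$ are edge-disjoint; if $u\in Z_d$, take the empty path twice. Apply Lemma 2.4 to them with $m=\min(x_d-u_x,y_d-u_y)$. By (1), $x_d+1\le u_x+m+e+1$, and so
$$\rho(X(u_x..x_d+1])\le3e+(e+1)\le5e.\tag{2}$$
This settles the case $t=-1$.

Otherwise, take two exits with rays of length at least $t$, and let $v$ be their lowest common ancestor. Extend the tree paths from $v$ to these exits by $t$ ray edges each. The added edges lie on different diagonals and end outside $[0..x_d+1]\times[0..y_d+1]$, so the paths remain edge-disjoint. Apply Lemma 2.4 at $v$ with $m=t+1+\min(x_d-v_x,y_d-v_y)$.

The tree path from $u$ to $v$ has at most $e$ edits, so (1) gives $|(x_d-v_x)-(y_d-v_y)|\le2e$. Therefore
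$$\rho(X(v_x..x_d+t+2])\le3e+(2e+1)\le6e.$$
By (2), $\rho(X(u_x..v_x])\le5e$. Subadditivity completes the proof. ∎

To *scan a ray* is to find its end by consecutive scans of length $L$, shortened if a string ends. An edge is *certified* if its characters are known or it lies on a scanned ray. The algorithm works with *provisional* edge costs, which are exact on certified edges and at least the true costs elsewhere.

**Algorithm 1.**

1. Scan the ray of $(0,0)$. This gives $x_0$ and $y_0$.
2. For $d=0,\dots,k-1$:
   - (a) Pass the marks $x_d$ and $y_d$ to Lemma 4.2.
   - (b) Find $Z_d$ using the provisional costs.
   - (c) Follow the ray of each exit through known characters. If this meets an unknown character, scan that ray.
   - (d) Find $x_{d+1}$ and $y_{d+1}$ using the provisional costs. If $(|X|,|Y|)$ has provisional distance at most $d+1$, return a shortest path to it.
3. Report that the distance exceeds $k$.

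**Lemma 4.4.** *Algorithm 1 is correct. It scans at most one ray per iteration, makes $\tilde O(k)$ scans, and has total price $O(k\sqrt L)$.*

*Proof.* The invariant is that iteration $d$ starts with the true values $x_d,y_d$, and that some $p\in B_d$ with $p_x=x_d$ has a certified shortest path. It holds for $d=0$.

After (a), Lemma 4.3 gives a certified shortest path to every vertex of $Z_d$. Provisional costs never underestimate, so (b) is correct. By the same lemma, if an exit has a ray of length at most $t$, then the characters of that ray are known. So are those of the mismatch ending it, if there is one. Hence (c) scans at most one ray, and afterwards the rays of all exits are certified.

Now take $v\in B_{d+1}$ with $v_x\ge x_d$ or $v_y\ge y_d$. Either $v\in Z_d$, or a shortest path to $v$ ends along the ray of an exit. In both cases $v$ has a certified shortest path. This proves that (d) is correct and restores the invariant.

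The ray scanned in iteration $d$ has length at most $(x_{d+1}-x_d)+(y_{d+1}-y_d)$. All rays together therefore need $O(k+n/L)=O(k)$ scans. Writing $\ell=L/4^i$, the price of the steps in Lemma 4.2 is
$$\sum_{i\ge0}O(k(1+i))\cdot2^{-i/2}\sqrt L=O(k\sqrt L).\qquad∎$$

### 4.2 Time and Query Complexity

We now prove the upper bounds of Theorem 1.1. For unit costs, give every uncertified edge provisional cost $1$.

Provisional distances do not decrease along a diagonal. To see this, take a path to $(x+1,y+1)$ and its last vertex in $[0..x]\times[0..y]$. By symmetry, let this vertex be $(x,y-j)$. The rest of the path costs at least $j$, and $j$ insertions lead from that vertex to $(x,y)$.

We can therefore use the recurrence of [LV88]. *Wave $f$* stores, on each of $O(k)$ diagonals, the farthest vertex of provisional distance at most $f$. It is obtained from wave $f-1$ by making one edit and then sliding along edges of cost $0$. A slide alternates between longest common prefix queries on the masked strings and jumps along scanned rays. There are at most $k+1$ scanned rays, and each is used at most once per wave. So a wave takes $\tilde O(k)$ time.

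Steps (b) and (d) only need wave $d+1$, which we compute once for each. An earlier wave $f$ depends only on the edges inside $[0..x_f]\times[0..y_f]$. It has to be recomputed only if we learn a character of $X(0..x_f]$ or $Y(0..y_f]$. By Lemma 4.2(3), there are $\tilde O(k)$ recomputations in total. Tracing back through the waves gives the edits, and $O(k)$ reads give their characters. The classical time is thus $\tilde O(k^2+k\sqrt L)$.

Apply Lemma 4.1 with $k\le m=O(k)$. One threshold then costs $O(\sqrt{nk})$ queries and $\tilde O(\sqrt{nk}+k^2)$ time in expectation. The error probability is at most $1/L+1/(100k)$.

Finally, try the thresholds $1,2,4,\dots$ up to $n$. If all are rejected, the distance exceeds $n/2$, and we read both strings and use dynamic programming. The error probabilities sum to less than $1/10$. The expected costs, up to the first sufficient threshold, form geometric series. Markov's inequality bounds both queries and time by constant multiples of these sums, except with probability $1/5$. This proves the upper bounds. Under a promise $\mathsf{ed}(X,Y)\le k$, a cutoff makes them worst-case bounds.

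### 4.3 Answering Scans

For query complexity alone, composition without error reduction appears in [Kot14, LL16]. We also need a time bound, so we use recursive checking in the spirit of [FRPU94, HMW03].

*Proof of Lemma 4.1.* Divide the execution into *chunks*. A chunk ends once it has used price at least $\sqrt L$, or $\lceil\sigma/m\rceil$ scans, or $\lceil\tau/m\rceil$ instructions. An illegal operation halts the algorithm, and all chunks after halting are empty. The correct execution has at most $3m+1$ nonempty chunks.

In any execution, a chunk has price at most $2\sqrt L$. Since $\ell\le(\ell L)^{1/4}\sqrt L$, its scans have total length at most $2L$.

Procedure $\mathrm{Run}_0$ executes one chunk. It answers a scan of length $\ell$ by Theorem 2.1(1), with error probability $(\ell/L)^{1/4}/16$. This takes $O(\sqrt\ell\,(1+\log(L/\ell)))=O((\ell L)^{1/4})$ queries. So $\mathrm{Run}_0$ uses $O(\sqrt L)$ queries and errs with probability at most $1/8$.

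We verify every reported mismatch by reading it. Each answer then asserts that two fragments are equal: either the entire fragments or their prefixes before the mismatch. The answer is wrong exactly when this assertion is false.

For $j\ge1$, procedure $\mathrm{Run}_j$ calls $\mathrm{Run}_{j-1}$ twice. It then searches the at most $2^{j+1}L$ asserted character equalities for a false one, with miss probability $\varepsilon_j=2^{-3-2^{j/4}}$. This takes $O(2^{3j/4}\sqrt L)$ queries. If it finds and verifies a false equality, it restores its initial state from an undo log and starts again.

Let $p_j$ be the probability that $\mathrm{Run}_j$ returns having accepted a wrong answer, and let $C_j$ be its expected number of queries. Both are maximized over initial states. An attempt without wrong answers is always accepted, so
$$p_j\le\frac{2p_{j-1}\varepsilon_j}{1-2p_{j-1}},\qquad C_j\le\frac{2C_{j-1}+O(2^{3j/4}\sqrt L)}{1-2p_{j-1}}.$$
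By induction, $p_j\le2^{-j-3}$, and $p_j\le\varepsilon_j$ for $j\ge1$. Both $\prod_j(1-2p_j)^{-1}$ and $\sum_j2^{-j/4}$ converge, so $C_j=O(2^j\sqrt L)$.

Let $J\ge1$ be minimal with $(3m+1)\varepsilon_J\le1/(100m)$. Then $2^J=O(\log^4(2m))=O(m)$. Calling $\mathrm{Run}_J$ a total of $\lceil(3m+1)/2^J\rceil$ times gives the stated error and query bounds.

For the time bound, we hard-wire the asserted fragments into each checking circuit. This takes $\tilde O(2^J\lceil\sigma/m\rceil)$ gates per query, and $2^J=\tilde O(1)$. The expected number of executed chunks is $O(m)$, and each takes $\tilde O(\lceil\tau/m\rceil)$ classical time, including undoing it. ∎

## 5 Quantum Algorithms for Learning Repetitive Fragments

This section proves Lemma 4.2. Set $K=11(k+1)$ and $H=L^{16}$.

### 5.1 Learning from Left to Right

Our learner keeps multiplicative weights on shifts, following the idea of tracking a changing expert [LW94, HW98]. It selects a prediction by duels [Vis85], much as in the blind search of [FG99].

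**Lemma 5.1.** *Let $\ell=b^2$ be a power of four with $256\le\ell\le L$, and let $1\le R\le K$. Let $S$ be a fragment of an input string or its reverse, with $S(0..i_0]$ known. There is a deterministic learner that extends the learned prefix by one $\ell$-step at a time and has the following property. Suppose that $(i_0..j]$ has a shift sequence with shifts at most $R$ and cost $c$. Then $S(0..j]$ is known after at most*
$$4c+2\log_bR+2j/\ell+1$$
*steps.*

*Proof.* Each shift $p\in[1..R]$ has a weight $\omega(p)$, initially $1$. Let $\Omega$ denote the total weight.

*One step.* Suppose that $S(0..i]$ has been learned, and let $g=\min(\ell,|S|-i)$. The *prediction* of a shift $p\le i$ is the length-$g$ prefix of $S(i-p..i]^\infty$. Ignore the shifts $p>i$ and those of weight less than $\max_q\omega(q)/(bR)$. If no shift remains, read $S[i+1]$ and set $i'=i+1$.

Otherwise, sort the remaining shifts lexicographically by prediction. Lay out their weights as consecutive half-open intervals covering $(0,\Omega_0]$, where $\Omega_0\le\Omega$. The *representatives* are the at most $b$ shifts whose intervals contain a multiple of $\Omega_0/b$.

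Eliminate all but one representative by duels. If two predictions are equal, discard either. Otherwise, read $S$ at the first position where they differ, and discard one that is wrong there. The discarded prediction has no longer a common prefix with $S(i..i+g]$ than the other. So the final winner $p$ has the longest such prefix among all representatives.

Scan $S(i..i+g]$ against $S(i-p..i-p+g]$. If they are equal, set $i'=i+g$ and call the step *clean*. Otherwise, let $i'$ be the first mismatching position of the former fragment, and read $S[i']$. In all cases we learn $S(i..i']$ with at most $b$ reads and one scan.

Call a shift *valid* if it has a prediction that starts with $S(i..i']$. If the step is not clean, no representative is valid. The valid shifts that were not ignored are consecutive in the sorted order, so they weigh at most $\Omega/b$. The valid shifts that were ignored also weigh at most $\Omega/b$.

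Replace each weight $\omega(q)$ by
$$\max\Big\{\mathbf 1[q\text{ is valid}]\cdot\omega(q),\ \ \max_p\ b^{-1}\,4^{-\lceil\log(1+|p-q|)\rceil}\,\omega(p)\Big\}.$$
All weights are powers of two, and we store their exponents. The weights that are not ignored become $O(\log n)$-bit integers after scaling. The update consists of $O(\log(2R))$ sliding-window maximum computations. With dynamic strings, the whole step takes $\tilde O(R+b)$ time.

*Number of steps.* For fixed $p$, we have $\sum_q4^{-\lceil\log(1+|p-q|)\rceil}\le2$. Since $b\ge16$, a clean step multiplies $\Omega$ by at most $1+2/b\le b^{1/2}$. Any other step multiplies it by at most $4/b\le b^{-1/2}$.

Let $(p_t)$ be the given shift sequence, and consider a step that learns $(i..i']$ with $i'<j$. Let $c'$ be the cost contributed by the positions $t\in(i..i']$, including the changes from $p_t$ to $p_{t+1}$.

- If $c'=0$, the shift $p_{i'+1}=p_{i+1}$ is valid, and its weight does not decrease.
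- If $c'\ge1$, subadditivity gives $\lceil\log(1+|p_{i'+1}-p_{i+1}|)\rceil\le c'$. The new weight of $p_{i'+1}$ is then at least $b^{-1}4^{-c'}\ge b^{-2c'}$ times the old weight of $p_{i+1}$.

Suppose that $T_1$ clean steps and $T_2$ other steps end before position $j$. Comparing the two bounds gives $b^{-2c}\le R\,b^{(T_1-T_2)/2}$. Hence $T_2\le4c+2\log_bR+T_1$. Moreover $T_1\le j/\ell$, and the next step reaches $j$. ∎

### 5.2 Estimating Long Windows

A *window* is a fragment $S(ih..(i+1)h]$ of $S\in\{X,Y\}$, where $h\ge H$ is a power of two, $i\ge0$ is an integer, and $(i+1)h\le|S|$. A number $\kappa(W)$ is a *good estimate* for a window $W$ of length $h$ if:

- **(E1)** $\rho(W)\le K$ implies $\kappa(W)\le3\rho(W)+h/L$;
- **(E2)** $W$ has a shift sequence with shifts at most $\min(K,h)$ and cost at most $\kappa(W)+2h/L$.

The following lemma is the preprocessing of Lemma 4.2.

**Lemma 5.2.** *Good estimates for all windows can be computed, with probability at least $1-1/L$, using $O(k)$ queries and $\tilde O(k^2)$ time.*

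*Proof.* Assume $n\ge H$, as otherwise there are no windows. Then $k^2\ge n^2/L^2\ge n$.

*The quantity to estimate.* Cut a window $W$ of length $h$ into *pieces* of length $s$, the power of two in $[h^{1/8},2h^{1/8})$. Since $h\ge L^{16}\ge2^{192}$, we have $s\ge L\log h$.

View a piece $V$ as a range of positions of $W$. Let $c(V)$ be the minimum cost of a shift sequence for $V$ whose shifts lie in $[1..\min(K,h)]\cap[p..p+s]$ for some $p\in[1..h]$. A constant shift shows that $c(V)\le s$. Put $c(W)=\sum_Vc(V)$.

Suppose that $\rho(W)\le K$, and restrict the sequence of Lemma 2.3 to a piece $V$. If the restriction has linear cost at most $s$, it is admissible in the definition of $c(V)$. Otherwise, its linear cost exceeds $s\ge c(V)$. Summing over the pieces gives $c(W)\le3\rho(W)$.

Conversely, for any $W$, concatenating optimal sequences for the pieces gives cost at most $c(W)+(h/s)\log h\le c(W)+h/L$. So every number within $h/L$ of $c(W)$ is a good estimate. We call such a number *accurate*.

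*Sampling.* For fixed $V$ and $p$, dynamic programming finds the optimum with $O(s)$ queries and $\tilde O(s^3)$ gates. Theorem 2.1(1) minimizes over $p$ with $O(\sqrt h\log h)$ evaluations and error probability $h^{-10}$. Do this for $O(L^2\log h)$ independent uniformly random pieces, and multiply the average of $c(V)/s$ by $h$. By Hoeffding's inequality and a union bound, the result is accurate except with probability $h^{-6}$.

Since $L^2\le h^{1/8}$, one window takes $O(h^{3/4}\log^2h)=O(h^{7/8})$ queries and $\tilde O(h)$ time. All windows together take $O(nH^{-1/8})=O(k)$ queries and $\tilde O(n)$ time.

*Repair.* Let $N\le2n/h$ be the number of windows of length $h$. By Markov's inequality, at most $t=\lfloor Nh^{-5}\rfloor$ of their estimates are inaccurate, except with probability $1/h$. If $t=0$, we do nothing.

Otherwise $h^5\le n$. We can test one estimate exactly by reading its window, computing $c(W)$, and consulting a hard-wired table of the estimates. This takes $O(h)$ queries and $\tilde O(h^3+N)=\tilde O(n)$ gates. Theorem 2.1(2) finds all inaccurate estimates with $O(Nh^{-5/2})$ tests, and we replace them by exact values. The cost is $O(nh^{-5/2})$ queries and $\tilde O(n^2h^{-7/2})$ time.

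Summed over $h\ge H$, these costs are $O(k)$ and $\tilde O(k^2)$. The total failure probability is at most $2/H\le1/L$. ∎

### 5.3 Fragments of a Fixed Density

From now on, assume that all estimates are good.

**Lemma 5.3.** *Let $J$ be a fragment of $X$ or $Y$, and let $\ell\le L$ be a power of four. There is a deterministic procedure $\mathrm{Sweep}(J,\ell)$ that learns every fragment $I$ of $J$ with*
$$\rho(I)\le\min(K,|I|/\ell).$$
*It learns nothing outside $J$ and takes $O((1+\log(L/\ell))\,|J|/\ell)$ $\ell$-steps.*

*Proof.* Every such nonempty $I$ has length at least $\ell$, so assume $|J|\ge\ell$. If $\ell<256$, read all of $J$. Otherwise let $b=\sqrt\ell$, and treat short and long fragments separately.

*Fragments shorter than $2H$.* Consider each $r\in\{1,b,b^2,\dots\}$ with $r\ell\le\min(|J|,2H)$. There are $O(\log L/\log\ell)=O(1+\log(L/\ell))$ such values.

Set $R=\min(K,br)$, and cut $J$ into blocks of length $r\ell/8\ge R$; the last block may be shorter. Process the blocks from left to right, with a budget that starts at zero. For each block:

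1. Add $10r$ to the budget, and read the first $R$ characters of the block.
2. Run Lemma 5.1 on the block as a separate string, paying one unit of budget per step. Stop when the block is learned or the budget is empty.

Unused budget passes to the next block. Repeat the whole pass on the reverse of $J$. For one value of $r$, this takes $O(|J|/\ell)$ steps, including the reads.

We claim that the two passes learn every $I$ as in the statement with $r\ell\le|I|<br\ell$. Such an $I$ has $\rho(I)\le R$. Fix a position $x$ in $I$. By reversal symmetry, assume that at least $|I|/2$ positions of $I$ are at most $x$. Let $g$ blocks start at these positions. Then
$$g\ge\left\lfloor\frac{4|I|}{r\ell}\right\rfloor\ge\frac{2|I|}{r\ell},\qquad\text{so}\qquad\rho(I)\le\frac{gr}2.$$
The last of these blocks contains $x$. If $x$ is not learned, the budget is empty after that block. At least $10gr$ learner steps were then taken in the $g$ blocks.

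On the other hand, take the shift sequence for $I$ from Lemma 2.3. In each of the $g$ blocks, restrict it to the positions up to $x$ that follow the first $R$ positions of the block. All shifts then point inside the block, so the restrictions have total cost at most $3\rho(I)$. Also $\log_bR\le1+\log_br\le r$. By Lemma 5.1, the number of steps is at most
$$12\rho(I)+g(2r+r/4+1)<10gr,$$
a contradiction.

*Fragments of length at least $2H$.* Call a window $W$ inside $J$ *accepted* if $\kappa(W)\le13|W|/\ell$. The inclusion-maximal accepted windows are disjoint. For each of them, say $W^*$ of length $h^*$, run Lemma 5.1 with $i_0=0$ and $R=\min(K,h^*)$ on three strings:

- the window $W^*$;
- the part of $J$ to its right;
- the reverse of the part of $J$ to its left.

Allow $80h^*/\ell$ steps for each string. The total is $O(|J|/\ell)$.

Given $I$, choose the power of two $h\ge H$ with $2h\le|I|<4h$. Then $I$ contains a window $W$ of length $h$, and $\rho(W)\le\rho(I)\le\min(K,4h/\ell)$. By (E1), $W$ is accepted. It therefore lies in a maximal accepted window $W^*$ with $h^*\ge h$.

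By (E2), $W^*$ has a shift sequence of cost at most $15h^*/\ell$. A part of $I$ extending beyond $W^*$ on either side has length at most $4h^*$ and self-distance at most $\min(K,4h^*/\ell)\le R$. By Lemma 2.3, it has a shift sequence of cost at most $12h^*/\ell$, and so does its reverse. All these sequences use shifts at most $R$. Since $\log_bR\le\log h^*\le h^*/\ell$, Lemma 5.1 shows that the allowed steps suffice to learn all of $I$. ∎

### 5.4 Processing the Marks

*Proof of Lemma 4.2.* Start with $\mathrm{Sweep}(S,L)$, which takes $O(k)$ $L$-steps. Then run the following rule separately for every power of four $\ell\le L$. Let $U=88\ell$ and
$$A_d=\min_{0\le f\le d}\Big(f+\frac{z_d-z_f}{U}\Big),\qquad Q_d=d+1-A_d.$$
One can view $Q_d$ as the length of a queue in which marks arrive and are served at rate $1/U$. The sequence $A_d$ is nondecreasing and $0\le A_d\le d$. In particular, $1\le Q_d\le k+1$.

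When $z_d$ arrives, the *required interval* is $(z_d-UQ_d..z_d+UQ_d]$. If it lies in the interval most recently swept by this rule, do nothing; intervals are compared before clipping. Otherwise, call $d$ a *renewal* and run
$$\mathrm{Sweep}\big(S(z_d-3UQ_d..z_d+3UQ_d],\ \ell\big).$$

*Claim 1.* Let $I=S(a..a']$ and $f$ satisfy its conditions, and put $e=d+1-f$. Then $\rho(I)\le11e\le K$. If $|I|\ge11eL$, the initial sweep learns $I$.

Otherwise, let $\ell\le L$ be the least power of four with $|I|<44e\ell$. We have $\rho(I)\le|I|/\ell$: this is trivial for $\ell=1$, and for $\ell>1$ it follows from $|I|\ge11e\ell$. Since $z_d-z_f\le|I|<eU/2$, we get $Q_d>e/2$, and hence $|I|<UQ_d$. So $I$ lies in the required interval for this $\ell$, and it is learned by Lemma 5.3.

*Claim 2.* A renewal at $d$ takes $O((1+\log(L/\ell))Q_d)$ steps. It remains to show that $\sum Q_d=O(k)$ over the renewals for one $\ell$.

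Let $d<d'$ be consecutive renewals, and suppose that $d'-d<Q_d$. Then $Q_{d'}\le Q_d+(d'-d)<2Q_d$. So the new required interval can leave the swept interval only on the right, and this forces $z_{d'}-z_d>UQ_d$.

In the minimum defining $A_{d'}$, each term with $f\le d$ has thus grown by more than $Q_d$. Each term with $f>d$ is at least $d+1=A_d+Q_d$. Hence $A_{d'}\ge A_d+Q_d$. We conclude that all consecutive renewals satisfy
$$Q_d\le(d'-d)+(A_{d'}-A_d).$$
Summing, and adding the last renewal, gives $\sum Q_d\le3k+1$.

*Claim 3.* Suppose that a renewal at $d$ learns a position at most $z_f$. Then $z_d-z_f\le3UQ_d$, so $A_d\le f+3Q_d$, that is, $d+1-f\le4Q_d$. By the bound on $\sum Q_d$, each of the $O(\log L)$ values of $\ell$ contributes $O(k)$ pairs. ∎

## 6 Weighted Edit Distance

We use the following classical result.

**Theorem 6.1 (Cassis, Kociumaka, and Wellnitz [CKW23]).** *Let $w$ be normalized. Suppose that characters of two strings can be accessed, and their fragments tested for equality, in $\tilde O(1)$ time. Then their weighted edit distance $D$ can be computed deterministically in $\tilde O(1+D^3)$ time.*

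An optimal alignment can be recovered within the same bound. Suppose $D>0$, and let $x$ be the middle position of the first string. Insert a fresh symbol $\diamond$ after it. In the second string, insert a fresh symbol $\#_y$ after each position $y\ge0$ with $|y-x|\le D$, and let $g=O(D)$ be their number. Inserting $\#_y$ costs $1$. Replacing $\diamond$ by $\#_y$ costs $1$ for $y$ in a chosen set. All other edits involving fresh symbols cost $D+g+1$.

The new distance is $O(D)$. It equals $D+g$ exactly when some optimal alignment passes through $(x,y)$ for a chosen $y$. Binary search finds such a $y$, and we recurse on both halves until the distance is zero or the first string has at most one character. There are $O(\log n)$ levels, and the distances on each level sum to at most $D$.

*Proof of Theorem 1.2.* We describe deterministic algorithms for a threshold $k$. Lemma 4.1 and threshold doubling then apply as in Section 4.2.

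*Part 1.* Run Algorithm 1, whose price is $O(k\sqrt L)$ by Lemma 4.4. Maintain the certified shortest path $P$ from its invariant as a list of edits.

After step (a), let $u'$ be the first vertex of $P$ for which $X(u'_x..x_d+1]$ and $Y(u'_y..y_d+1]$ are known. It comes no later than the vertex $u$ of Lemma 4.3. So every vertex of $Z_d$ has a shortest path through $u'$.

There are $O(k)$ candidates for membership in $Z_d$, since $|x-y|\le k$ throughout $B_k$. For each candidate, apply Theorem 6.1 to the known fragments between $u'$ and the candidate. Abort if the time bound for distance $k$ is exceeded. This identifies $Z_d$ with its distances.

The set $Z_d$ and the rays of the exits determine everything needed in step (d). The next path $P$, or the final answer, consists of the old path up to $u'$, one recovered alignment, and possibly a ray. An iteration takes $\tilde O(k^4)$ time outside Lemma 4.2, for a total of $\tilde O(k^5)$.

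*Part 2.* We improve an alignment along a sequence of weight functions, an idea also used in [GK25]. Let $w_j=\min(w,2^j)$ for $0\le j\le\lceil\log(k+1)\rceil$. The function $w_0$ has unit costs and is handled by Section 4. If some $w_j$-distance exceeds $k$, so does the $w$-distance. For the last $j$, an optimal alignment of cost at most $k$ is also $w$-optimal.

Let $\mathcal A$ be a $w_j$-optimal alignment of cost at most $k$. Its $w_{j+1}$-cost is at most $2k$. For each of its edits, with $w_{j+1}$-cost $c$ and head $(x,y)$, place $\lceil c\rceil$ marks at $x$ in $X$ and at $y$ in $Y$. Each string receives at most $3k$ marks. Process them by Lemma 4.2, with all parameters set for the threshold $3k$.

Let $\mathcal O$ be $w_{j+1}$-optimal. Consider consecutive common vertices $u,v$ of $\mathcal A$ and $\mathcal O$ between which the two differ. Suppose that this part of $\mathcal A$ produced $e$ marks in each string. By optimality, both subpaths cost at most $e$, so each has at most $e$ edits. Since they differ, $e\ge1$. Lemma 2.4, with $m=\max(v_x-u_x,v_y-u_y)$, shows that $X(u_x..v_x]$ and $Y(u_y..v_y]$ have self-distance at most $3e$. Both are therefore known.

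It follows that $\mathcal O$ contains every edge of $\mathcal A$ that involves an unknown character. Take the maximal subpaths of $\mathcal A$ that involve only known characters. Replace each one that contains an edit by a $w_{j+1}$-optimal path, using Theorem 6.1. The result is $w_{j+1}$-optimal. There are at most $k$ subproblems and their distances sum to at most $2k$, so this takes $\tilde O(k^3)$ time.

There are $O(\log(k+2))$ phases, each of price $O(k\sqrt L)$. ∎

## 7 Lower Bound

For completeness, we recall the reduction noted in [GJKT24]. For $X\in\{0,1\}^n$, the distance $\mathsf{ed}(X,0^n)$ is the number of ones in $X$. Let $1\le k\le n$ and $t=\lceil k/2\rceil$. An algorithm that works under the promise $\mathsf{ed}(X,Y)\le k$ distinguishes strings with $t-1$ ones from strings with $t$ ones. This takes $\Omega(\sqrt{t(n-t+1)})=\Omega(\sqrt{nk})$ quantum queries [NW99]. Together with Section 4.2, this completes the proof of Theorem 1.1.
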